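\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[The Mandelbrot--Kahane problem for turbulent flows]{The Mandelbrot--Kahane problem for turbulent flows and Brownian homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any measure transported by a rough or critical Kraichnan velocity field has, almost surely and at all positive times, Fourier dimension equal to its correlation dimension. This fails for differentiable fields. We compute the exact Fourier dimension for the weakly compressible Kraichnan model and for Malliavin's canonical Brownian motion on the homeomorphisms of the circle. We also show that a critical flow almost surely maps any given compact set to a Salem set.
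\end{abstract}
\subjclass[2020]{Primary 60G57, 42A61; Secondary 60H15, 28A80, 76F25}
\keywords{Fourier dimension; Kraichnan model; Random homeomorphisms; Salem sets}
\maketitle

\section{Introduction}

Multiplicative cascades were designed to imitate the way in which a turbulent flow redistributes a conserved quantity over small scales. In 1976, Mandelbrot \cite{Man} asked for the Fourier decay of the resulting measures. In 1993, Kahane \cite{Ka93} extended the question to natural random measures in general.

For cascades the answer is now known. Chen, Han, Qiu and Wang \cite{CHQW1} and Chen, Li and Suomala \cite{CLS} treated the canonical model, and the microcanonical (mass-conserving) model was treated in \cite{CHQW2}. Later works cover multiplicative chaos \cite{LQT}, cascades on curves \cite{RS}, and minimal integrability \cite{Cai}. For cascades on the interval, the Fourier dimension equals the correlation dimension, which is the largest possible value. These proofs use the product structure of the measure and the independence of its fine details in disjoint regions.

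This paper treats the case in which the mass is moved by an actual random flow, namely Kraichnan's model of turbulent transport \cite{Kr,LR}. Mass is conserved, as in a microcanonical cascade. However, there is no tree and no product formula, and the large eddies carry the small ones across many times their own size. Much is known about the mean square of the solution; see Gaw\k{e}dzki--Vergassola \cite{GV}, Galeati--Grotto--Maurelli \cite{GGM}, Drivas--Galeati--Pappalettera \cite{DGP}, Rowan \cite{Ro} and Bagnara--Grotto \cite{BG}. Such estimates do not determine the Fourier dimension, which requires a bound on every Fourier coefficient of one realization. As far as we know, no exact Fourier dimension was previously known for these flows.

\subsection{Statement of the main results}

Let $\T^d=\R^d/2\pi\Z^d$, with normalized Lebesgue measure $dx$, and put $e_\xi(x)=e^{i\xi\cdot x}$. Let $V$ be a centered Gaussian vector field with
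\[
\E[V_t(x)\otimes V_s(y)]=(t\wedge s)\,Q(x-y),\qquad Q=\sum_{k\in\Z^d\setminus\{0\}}q(k)e_k,
\]
where the matrices $q(k)=q(-k)$ are real, symmetric and non-negative. Throughout, we assume that for some $\alpha,c,C>0$,
\begin{equation}\label{hyp}
|q(k)|\le C|k|^{-d-2\alpha}\quad\text{and}\quad \sum_{|k|>L}q(k)\ge cL^{-2\alpha}\,\Id\quad (L\ge1).
\end{equation}
The field is \emph{rough} if $\alpha<1$, \emph{critical} if $\alpha=1$, and differentiable if $\alpha>1$. We assume neither isotropy nor incompressibility.

Write $V_t=\sum_j\sigma_jB^j_t$. Here the $B^j$ are independent Brownian motions, and the $\sigma_j$ come in pairs $v\cos(k_j\cdot x)$, $v\sin(k_j\cdot x)$ with $v\in\R^d$. Let $\mu_0$ be a probability measure, deterministic or independent of $V$. The transported measure $\mu_t$ is the Le Jan--Raimond solution of $d\mu+\operatorname{div}(\mu\circ dV)=0$ (see \S\ref{sec-sol}). Thus, for smooth $f$,
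\begin{equation}\label{spde}
d\la\mu_t,f\ra=\la\mu_t,Af\ra\,dt+\sum_j\la\mu_t,\sigma_j\cdot\nabla f\ra\,dB^j_t,\qquad A=\tfrac12Q(0):\nabla^2 .
\end{equation}

For a probability measure $\mu$, set $\widehat\mu(\xi)=\la\mu,e_\xi\ra$ for $\xi\in\Z^d$, and
\[
S(\mu,r)=\mu\otimes\mu\{(x,y):|x-y|\le r\}.
\]
Its Fourier dimension and correlation dimension are
\[
\dim_F\mu=\sup\{s\in[0,d]:|\widehat\mu(\xi)|^2=O(|\xi|^{-s})\},\qquad
\dim_2\mu=\liminf_{r\to0}\frac{\log S(\mu,r)}{\log r}.
\]
One always has $\dim_F\mu\le\dim_2\mu$. Put $\alpha_*=\max(\alpha,1)$.

\begin{theorem}[Fourier dimension]\label{thm-main}
Let $\mu_0$ be arbitrary. Almost surely, for all $\varepsilon>0$ and $0<t_0<t_1$ there is a finite random constant $C$ such that
\begin{equation}\label{main}
|\widehat\mu_t(\xi)|^2\le C|\xi|^{\varepsilon}\,S\big(\mu_t,|\xi|^{-1/\alpha_*}\big)\quad\text{for all $t\in[t_0,t_1]$ and $\xi\ne0$.}
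\end{equation}
In particular, if $\alpha\le1$, then almost surely
\[
\dim_F\mu_t=\dim_2\mu_t\quad\text{for all $t>0$.}
\]
\end{theorem}

The range $\alpha\le 1$ cannot be enlarged.

\begin{proposition}\label{prop-sharp}
If $\alpha>1$, there is a deterministic $\mu_0$ such that, almost surely, $\dim_F\mu_t<\dim_2\mu_t=d$ for all $t\ge0$.
\end{proposition}

The isotropic Kraichnan model with degree of compressibility $\wp\in[0,1]$ is given, for $d\ge2$, by
\begin{equation}\label{iso}
q(k)=|k|^{-d-2\alpha}\Big(\frac{1-\wp}{d-1}(\Id-P_k)+\wp P_k\Big),\qquad P_k=\frac{k\otimes k}{|k|^2}.
\end{equation}

\begin{theorem}[Kraichnan's model]\label{thm-kr}
Let $d\ge2$, $0<\alpha<1$ and $\mu_0=dx$. There is $\wp_0=\wp_0(d,\alpha)>0$ such that, for the field \eqref{iso} with $\wp\le\wp_0$ and for every $t>0$, almost surely
\[
\dim_F\mu_t=D:=\frac{d-4\alpha^2\wp}{1+2\alpha\wp}.
\]
\end{theorem}

\begin{remark*}
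The number $D$ is known as the exponent of the \emph{averaged} pair correlation \cite{GV}. The content of Theorem \ref{thm-kr} is that it is the exact decay exponent of a single realization. Theorem \ref{thm-main} holds for all $\wp$, but we do not compute the common value of the two dimensions when $\wp>\wp_0$.
\end{remark*}

\subsection{Discussions on Brownian homeomorphisms}

When $\alpha=1$, the field generates a flow of homeomorphisms $\varphi_t$, and $\mu_t=(\varphi_t)_*\mu_0$; see \cite{Mal,Fa,FZ} and \S\ref{sec-holder}. The basic example is Malliavin's canonical Brownian motion on the homeomorphism group of the circle \cite{Mal}, for which
\begin{equation}\label{mal}
d=1,\qquad Q(z)=\sum_{k\ge2}\frac{\cos kz}{k^3-k}.
\end{equation}
Like the Dubins--Freedman construction \cite{DF}, it gives a natural law on this group, as Ulam asked (see \cite{GMW}). The next result is the counterpart of the main theorem of \cite{CHQW2}.

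\begin{theorem}[Canonical Brownian motion]\label{thm-mal}
For the field \eqref{mal}, almost surely
\[
\dim_F\big((\varphi_t)_*dx\big)=\frac1{2e^{t/2}-1}\quad\text{for all $t>0$.}
\]
\end{theorem}

A compact set $E$ is a \emph{Salem set} if the supremum of $\dim_F\nu$ over probability measures $\nu$ on $E$ equals $\dim_HE$.

\begin{corollary}\label{cor-salem}
Let $\alpha=1$, $d\ge1$, and let $E\subset\T^d$ be compact and non-empty. Almost surely, $\varphi_t(E)$ is a Salem set for all $t>0$.
\end{corollary}

\begin{remark*}
For $d\ge2$ the flow may preserve volume. Earlier results of this type are Kahane's theorem on Brownian images \cite{Ka85} and Ekstr\"om's random diffeomorphisms of the line \cite{Ek}, which are constructed for the given set.
\end{remark*}

\subsection{Outline of the proof of Theorem \ref{thm-main}}

Fix $0<\delta<1/(4\alpha_*)$. For a large frequency $\xi$, set
\begin{equation}\label{param}
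N=|\xi|,\qquad L=N^{1/\alpha_*-2\delta},\qquad \tau=N^{\delta-2}L^{2\alpha}.
\end{equation}
Let $t\ge\tau$ and $t_-=t-\tau$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-M})$ for every $M$, uniformly in $t$ and $\xi$.

For a cascade, one conditions on the first generations and uses the independence of the subtrees. Here we condition on the large eddies during the whole interval $[t_-,t]$, that is, on
\[
\mathscr G=\sigma\big(B^j_s-B^j_{t_-}:\ |k_j|\le L,\ t_-\le s\le t\big).
\]

{\flushleft\it Step 1. A martingale driven by the small eddies only.}

\begin{proposition}\label{prop-rep}
There are smooth $\mathscr G$-measurable functions $\psi_s$, $t_-\le s\le t$, such that, in the filtration enlarged by $\mathscr G$,
\begin{equation}\label{rep}
\widehat\mu_t(\xi)=\la\mu_{t_-},\psi_{t_-}\ra+\sum_{|k_j|>L}\int_{t_-}^t\la\mu_s,\sigma_j\cdot\nabla\psi_s\ra\,dB^j_s .
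\end{equation}
\end{proposition}

{\flushleft\it Step 2. The conditional mean is negligible.}

On average the small eddies act as a diffusion, an effect used in the scaling limit of Galeati \cite{Ga}. We show that the large eddies cannot prevent this diffusion from destroying $e_\xi$.

\begin{proposition}\label{prop-psi}
W.o.p., $\|\psi_{t_-}\|_\infty\le N^{-d}$ and $\int_{t_-}^t\|\nabla\psi_s\|_\infty^2\,ds\lesssim\tau N^2$.
\end{proposition}

{\flushleft\it Step 3. The quadratic variation is a correlation sum.}

Since $\mu_s$ is positive, the quadratic variation in \eqref{rep} is controlled by $S(\mu_s,1/L)$. This quantity has no time to change.

\begin{proposition}\label{prop-pers}
W.o.p., $S(\mu_s,1/L)\asymp S(\mu_{t_-},1/L)$ for all $s\in[t_-,t]$.
\end{proposition}

We thus compare $\widehat\mu_t(\xi)$ with the correlation sum of the same realization, and never need the higher moments of that sum.

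\subsection{Organization of the paper}
Section \ref{sec-pre} contains preliminaries. Section \ref{sec-rep} proves Proposition \ref{prop-rep}, and Section \ref{sec-decay} completes the proof of Theorem \ref{thm-main}. Section \ref{sec-opt} proves Proposition \ref{prop-sharp}. Sections \ref{sec-kr} and \ref{sec-mal} compute the two correlation dimensions. Section \ref{sec-holder} uses H\"older continuity to finish the proofs of Theorem \ref{thm-mal} and Corollary \ref{cor-salem}.

\section{Preliminaries}\label{sec-pre}

\subsection{The transported measure}\label{sec-sol}
We recall the Wiener chaos construction of \cite{LR}. For $0<\epsilon\le1$, let $\sigma_j^\epsilon=e^{-\epsilon^2|k_j|^2/2}\sigma_j$, with covariance $Q_\epsilon$. Let $W$ be an independent Brownian motion in $\R^d$. Let $\mu^\epsilon_t$ be the conditional law, given $V$ and $\mu_0$, of the particle
\begin{equation}\label{particle}
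dX=\sum_j\sigma_j^\epsilon(X)\,dB^j+(Q(0)-Q_\epsilon(0))^{1/2}dW,\qquad X_0\sim\mu_0.
\end{equation}
Then $\mu^\epsilon$ solves \eqref{spde} with $\sigma_j^\epsilon$ in place of $\sigma_j$ and with the same $A$.

Iterating the mild form of the equation gives the chaos expansion of $\la\mu^\epsilon_t,f\ra$. Its kernels depend on $\epsilon$ only through the factors $e^{-\epsilon^2|k_j|^2/2}$, which increase to $1$. Since $|\la\mu^\epsilon_t,f\ra|\le\|f\|_\infty$, these variables converge in $L^2$. The limit defines $\mu_t$, the unique weakly continuous probability-valued solution of \eqref{spde} adapted to the filtration $(\mathscr F_t)$ generated by $\mu_0$ and $V$.

Put $a(z)=Q(0)-Q(z)$, so that $\sum_j(\sigma_j(x)-\sigma_j(y))^{\otimes2}=2a(x-y)$. Write
\[
\mu^{(2)}(h)=\iint h(x-y)\,\mu(dx)\mu(dy).
\]
For smooth $h$, It\^o's formula applied to each $|\widehat\mu_s(k)|^2$ gives
\begin{equation}\label{ito2}
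d\mu_s^{(2)}(h)=\mu_s^{(2)}(a:\nabla^2h)\,ds+\sum_j\iint(\sigma_j(x)-\sigma_j(y))\cdot\nabla h(x-y)\,\mu_s(dx)\mu_s(dy)\,dB^j_s.
\end{equation}

\subsection{Correlation sums}
For bounded $r$, the number $S(\mu,r)$ is comparable to $\sum_I\mu(I)^2$, where $I$ runs over a grid of cubes of side $\asymp r$. By Cauchy--Schwarz,
\begin{equation}\label{doubling}
S(\mu,r)\gtrsim r^d,\qquad S(\mu,Kr)\lesssim K^dS(\mu,r)\quad(K\ge1).
\end{equation}
Summing over dyadic annuli, we obtain
\begin{equation}\label{kernel}
\mu^{(2)}(h)\asymp S(\mu,r)\quad\text{whenever}\quad \mathbf 1_{|z|\le cr}\lesssim h(z)\lesssim(1+|z|/r)^{-d-1}.
\end{equation}
For the heat kernel $\Gamma_u=\sum_ke^{-u|k|^2}e_k>0$ this gives
\begin{equation}\label{heat}
\sum_ke^{-r^2|k|^2}|\widehat\mu(k)|^2=\mu^{(2)}(\Gamma_{r^2})\asymp r^{-d}S(\mu,r),\qquad r\le1.
\end{equation}
In particular $\dim_F\mu\le\dim_2\mu$. Summing over annuli also shows that the energy $\mu^{(2)}(|\cdot|^{-s})$ is finite for $s<\dim_2\mu$ and infinite for $s>\dim_2\mu$.

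\subsection{Notation}
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are deterministic unless stated otherwise. They may depend on the law of $V$ and on fixed parameters such as $\delta$. We use the exponential inequality for a continuous complex local martingale $M$ starting from $0$:
\begin{equation}\label{expineq}
\PP\big(\sup|M|\ge x,\ \la M,\overline M\ra_\infty\le v\big)\le4e^{-x^2/(4v)}.
\end{equation}
With $L$ as in \eqref{param}, let
\[
\lambda=1+\sum_k|q(k)|\min(|k|,L)^2 .
\]
By \eqref{hyp}, $\lambda\lesssim L^{2\alpha_*-2\alpha}\log L$. Hence
\begin{equation}\label{lambda}
\tau\lambda\lesssim N^{-2\delta}\qquad\text{and}\qquad |a(z)|\lesssim\lambda\,(|z|+1/L)^2 .
\end{equation}

\section{A martingale representation of the Fourier coefficients}\label{sec-rep}

Let $J_-=\{j:|k_j|\le L\}$ and $J_+=\{j:|k_j|>L\}$. Split $Q=Q_-+Q_+$ and $A=A_-+A_+$ accordingly, and write $\partial_j=\sigma_j\cdot\nabla$. Because the fields come in sine--cosine pairs, $\sum_{J_-}\partial_j^2=2A_-$.

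\begin{proof}[Proof of Proposition \ref{prop-rep}]
Let $\Phi_s$, $s\ge t_-$, be the flow driven by the finitely many fields $\sigma_j$, $j\in J_-$, with $\Phi_{t_-}=\mathrm{id}$. By \cite[Chapter 4]{Ku}, it consists of smooth diffeomorphisms, and for smooth $f$ the function $g_s=f\circ\Phi_s^{-1}$ satisfies
\[
dg_s=A_-g_s\,ds-\sum_{J_-}\partial_jg_s\,dB^j_s.
\]
Apply It\^o's product rule to $\mu_s\in H^{-m}$ and $g_s\in H^m$, with $m>d/2+2$. The stochastic integrals over $J_-$ cancel. The drift is given by the operator $A+A_--\sum_{J_-}\partial_j^2=A_+$. Thus
\begin{equation}\label{comoving}
d\la\mu_s,g_s\ra=\la\mu_s,A_+g_s\ra\,ds+\sum_{J_+}\la\mu_s,\partial_jg_s\ra\,dB^j_s .
\end{equation}
The $B^j$, $j\in J_+$, remain Brownian motions in the filtration $\mathscr F_s\vee\mathscr G$. So \eqref{comoving} holds in that filtration too.

Now solve, for each realization, the backward equation
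\[
\frac{\partial u_s}{\partial s}+\big[A_+(u_s\circ\Phi_s^{-1})\big]\circ\Phi_s=0,\qquad u_t=e_\xi\circ\Phi_t .
\]
It is uniformly parabolic, and its coefficients are continuous in $s$ with values in $C^\infty(\T^d)$. It therefore has a unique solution $u\in C^1([t_-,t];C^\infty)$, which is $\mathscr G$-measurable. Set $\psi_s=u_s\circ\Phi_s^{-1}$.

The Fourier coefficients of $u_s$ are $\mathscr G$-measurable, $C^1$ in $s$ and rapidly decreasing. Multiply \eqref{comoving} for $f=e_\eta$ by the $\eta$-th coefficient, use the product rule, and sum over $\eta$. The drift terms cancel, and
\begin{equation}\label{dual}
d\la\mu_s,\psi_s\ra=\sum_{J_+}\la\mu_s,\partial_j\psi_s\ra\,dB^j_s.
\end{equation}
Since $\psi_t=e_\xi$, this is \eqref{rep}.
\end{proof}

\begin{lemma}\label{lem-fk}
We have $|\psi_s|\le1$ and $\E[\psi_s(x)\overline{\psi_s(y)}]=G_{t-s}(x-y)$, where
\begin{equation}\label{G}
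\frac{\partial G_r}{\partial r}=(Q(0)-Q_-(z)):\nabla^2G_r,\qquad G_0=e_\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ solve $dX=\sum_{J_-}\sigma_j(X)\,dB^j+Q_+(0)^{1/2}dW$ with $X_s=x$. The measure $\delta_X$ solves \eqref{spde} with the fields indexed by $J_+$ replaced by the columns of $Q_+(0)^{1/2}$, driven by $W$. The proof of \eqref{dual} then shows that $\psi_r(X_r)$ is a martingale conditionally on $\mathscr G$. Hence
\[
\psi_s(x)=\E[e_\xi(X_t)\mid\mathscr G],
\]
and $|\psi_s|\le1$. Let $X'$ start from $y$ and use the same $B^j$ but an independent copy of $W$. Then $\E[\psi_s(x)\overline{\psi_s(y)}]=\E[e_\xi(X_t-X'_t)]$. The difference $X-X'$ is a diffusion with the generator in \eqref{G}.
\end{proof}

\section{Polynomial Fourier decay}\label{sec-decay}

\subsection{Estimates for the test function}

\begin{proof}[Proof of Proposition \ref{prop-psi}]
Write the smooth function $G_r$ as $\sum_\eta p_\eta(r)e_\eta$. By Lemma \ref{lem-fk}, $p_\eta(r)\ge0$ is the mean square of the $\eta$-th Fourier coefficient of $\psi_{t-r}$. As in \cite{GGM,BG}, we test the closed equation for this spectrum against weights. For $w$ of polynomial growth, \eqref{G} gives
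\begin{equation}\label{master}
\frac d{dr}\sum_\eta w(\eta)p_\eta=\sum_\eta p_\eta\Big[\sum_{|k|\le L}\eta\cdot q(k)\eta\,\big(w(\eta+k)-w(\eta)\big)-\eta\cdot Q_+(0)\eta\;w(\eta)\Big].
\end{equation}

Take $R=N^{1-\delta}\ge L$ and $w(\eta)=(1+|\eta-\xi|^2/R^2)^m$. For $|k|\le L$,
\[
|\eta|^2\,|w(\eta+k)+w(\eta-k)-2w(\eta)|\lesssim_m\frac{|\eta|^2|k|^2w(\eta)}{R^2+|\eta-\xi|^2}\lesssim N^{2\delta}|k|^2w(\eta).
\]
Since $q$ is even, the right side of \eqref{master} is at most $C_mN^{2\delta}\lambda\sum_\eta w(\eta)p_\eta$. By \eqref{lambda} and Gronwall's lemma, $\sum_\eta w(\eta)p_\eta(r)\lesssim_m1$ for $r\le\tau$.

When $|\eta-\xi|>N/2$ we have $w(\eta)\gtrsim|\eta-\xi|^{2m\delta}$. As $m$ is arbitrary, for every $M$,
\begin{equation}\label{tail}
\sup_{r\le\tau}\sum_{|\eta-\xi|>N/2}(1+|\eta|)^Mp_\eta(r)\lesssim_MN^{-M}.
\end{equation}

Next take $w=1$ in \eqref{master}. By \eqref{hyp} and \eqref{tail}, the sum $P=\sum_\eta p_\eta$ satisfies
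\[
P'\le-cL^{-2\alpha}N^2\big(P-O(N^{-M})\big),\qquad P(0)=1.
\]
Hence $P(\tau)\le e^{-cN^\delta}+O(N^{-M})$. By Cauchy--Schwarz and \eqref{tail},
\[
\E\|\psi_{t_-}\|_\infty^2\lesssim\sum_\eta(1+|\eta|)^{d+1}p_\eta(\tau)=O(N^{-M})\quad\text{for every $M$}.
\]
Markov's inequality gives the first assertion.

For the second, write $\psi_s=\psi'_s+\psi''_s$, where $\psi'_s$ contains the frequencies with $|\eta-\xi|\le N/2$. By \eqref{tail}, $\E\|\psi_s''\|_{C^1}^2=O(N^{-M})$ uniformly in $s$. So $\int_{t_-}^t\|\psi''_s\|_{C^1}^2ds\le\tau$ w.o.p. Bernstein's inequality and $|\psi_s|\le1$ give
\[
\|\nabla\psi_s\|_\infty\lesssim N\|\psi'_s\|_\infty+\|\psi_s''\|_{C^1}\lesssim N(1+\|\psi''_s\|_{C^1}),
\]
which completes the proof.
\end{proof}

\subsection{Stability of the correlation sum}

\begin{proof}[Proof of Proposition \ref{prop-pers}]
Let
\[
h(z)=\Big(1+L^2\sum_i\sin^2(z_i/2)\Big)^{-(d+1)/2},\qquad H_s=\mu_s^{(2)}(h).
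\]
By \eqref{kernel}, $H_s\asymp S(\mu_s,1/L)$. For $m=1,2$ we have $|\nabla^mh|\lesssim(|z|+1/L)^{-m}h$. By \eqref{lambda},
\[
|a:\nabla^2h|\lesssim\lambda h,\qquad(\nabla h\cdot a\nabla h)^{1/2}\lesssim\lambda^{1/2}h .
\]
By \eqref{ito2} and Minkowski's inequality in $\ell^2$, the drift of $\log H_s$ and the rate of its quadratic variation are both $O(\lambda)$. Since $\tau\lambda\lesssim N^{-2\delta}$, inequality \eqref{expineq} shows that $|\log H_s-\log H_{t_-}|\le1$ on $[t_-,t]$ w.o.p.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $M$ be the martingale in \eqref{rep}, and let $\nu_s$ be the vector measure $(\nabla\psi_s)\mu_s$. Since $\Gamma_{r^2}$ and $\mu_s$ are positive, \eqref{heat} gives
\[
\sum_ke^{-r^2|k|^2}|\widehat\nu_s(k)|^2=\iint\Gamma_{r^2}(x-y)\,\nu_s(dx)\cdot\overline{\nu_s}(dy)\lesssim\|\nabla\psi_s\|_\infty^2\,r^{-d}S(\mu_s,r).
\]
Use this with $r=2^{-n}/L$ on the shell $2^nL<|k|\le2^{n+1}L$, and sum over $n\ge0$. By \eqref{hyp},
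\[
\frac{d\la M,\overline M\ra_s}{ds}=\sum_{|k|>L}\widehat\nu_s(k)\cdot q(k)\overline{\widehat\nu_s(k)}\lesssim L^{-2\alpha}\|\nabla\psi_s\|_\infty^2\,S(\mu_s,1/L).
\]

Put $S_-=S(\mu_{t_-},1/L)$. Propositions \ref{prop-psi} and \ref{prop-pers} imply that, w.o.p.,
\[
\la M,\overline M\ra_t\lesssim L^{-2\alpha}\tau N^2S_-=N^\delta S_- .
\]
The variable $S_-$ is known at time $t_-$. We may therefore apply \eqref{expineq} to $M/\sqrt{S_-}$, and get $|M_t|^2\le N^{2\delta}S_-$ w.o.p. The first term of \eqref{rep} is at most $N^{-d}$ in modulus w.o.p., and $S_-\gtrsim N^{-d}$. Hence
\[
|\widehat\mu_t(\xi)|^2\lesssim N^{2\delta}S_-\quad\text{w.o.p.}
\]

Let $\Delta=N^{-2d-3}\le\tau$. By \eqref{spde}, the drift of $\widehat\mu_s(\xi)$ and the rate of its quadratic variation are $O(N^2)$. So $|\widehat\mu_s(\xi)-\widehat\mu_t(\xi)|\le N^{-d}$ on $[t-\Delta,t]$ w.o.p. By Proposition \ref{prop-pers} and \eqref{doubling}, we conclude that, w.o.p., for all $s\in[t-\Delta,t]$,
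\[
|\widehat\mu_s(\xi)|^2\lesssim N^{2\delta}S(\mu_s,1/L)\lesssim N^{2(d+1)\delta}S(\mu_s,N^{-1/\alpha_*}).
\]

Cover $[t_0,t_1]$ by $O(N^{2d+3})$ such intervals and apply the Borel--Cantelli lemma over $\xi\in\Z^d$. The finitely many exceptional frequencies are absorbed into $C$ by \eqref{doubling}. Taking countably many values of $\delta,t_0,t_1$ proves \eqref{main}. It follows that $\dim_F\mu_t\ge\dim_2\mu_t/\alpha_*$ for all $t>0$. For $\alpha\le1$, the reverse inequality comes from \eqref{heat}. \qed

\section{Optimality of the roughness threshold}\label{sec-opt}

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
For $\alpha>1$, the second derivatives of $Q$ are H\"older continuous. By \cite[\S4.6]{Ku}, there is $\beta\in(0,1)$ such that $\mu_t=(\varphi_t)_*\mu_0$ for a flow of $C^{1,\beta}$ diffeomorphisms.

Fix a unit vector $v$ and a non-zero smooth function $\chi\ge0$ supported in the unit ball. For $n\ge 3$, put $r_n=4^{-n}$, $x_n=2^{-n}v$ and $N_n=r_n^{-1-\beta/2}$. Define
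\[
\mu_0=c\sum_{n\ge3}n^{-2}r_n^{-d/2}\chi\Big(\frac{x-x_n}{r_n}\Big)\big(1+\cos(N_nv\cdot(x-x_n))\big)\,dx .
\]
Let $\varphi$ be any $C^{1,\beta}$ diffeomorphism and $\nu=\varphi_*\mu_0$. Constants below may depend on $\varphi$. The density of $\nu$ is in $L^2$, so $\dim_2\nu=d$.

Put $y_n=\varphi(x_n)$ and $\zeta_n=N_nD\varphi(x_n)^{-T}v$. Take $\tilde\chi\in C_c^\infty$ equal to $1$ on the ball of radius $\operatorname{Lip}\varphi$, and set
\[
F_n(y)=\tilde\chi\Big(\frac{y-y_n}{r_n}\Big)e^{i\zeta_n\cdot(y-y_n)}.
\]
For large $n$, only the $n$-th bump contributes to $\la\nu,F_n\ra$. On that bump,
\[
\zeta_n\cdot(\varphi(x)-y_n)=N_nv\cdot(x-x_n)+O(r_n^{\beta/2}).
\]
Since $N_nr_n\to\infty$, the Riemann--Lebesgue lemma gives $|\la\nu,F_n\ra|\gtrsim n^{-2}r_n^{d/2}$.

The Fourier coefficients of $F_n$ are $O(r_n^d(1+r_n|\xi-\zeta_n|)^{-M})$ for every $M$. Thus a bound $|\widehat\nu(\xi)|^2\lesssim|\xi|^{-s}$ implies $|\la\nu,F_n\ra|\lesssim N_n^{-s/2}$. Comparing the two estimates yields $s\le d/(1+\beta/2)$.
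\end{proof}

\section{Proof of Theorem \ref{thm-kr}}\label{sec-kr}

In this section $q$ is given by \eqref{iso}, $\mu_0=dx$, and $\gamma=2-2\alpha\in(0,2)$. We must exclude that the average of $S(\mu_t,r)$ comes from rare realizations. For microcanonical cascades this is the role of the entropy-type inequality in \cite{CHQW2}. Here we use a bound on three particles.

\subsection{The covariance at small distances}

\begin{lemma}\label{lem-cov}
The function $Q$ is smooth away from $0$, with $|\nabla^2Q(z)|\lesssim|z|^{-\gamma}$. For some $c_0>0$,
\[
a(z)=|z|^{2\alpha}\big(c_\parallel P_z+c_\perp(\Id-P_z)\big)+O(|z|^2),
\]
where $c_\parallel=c_0(1+2\alpha\wp)/(d+2\alpha)$ and $c_\parallel+(d-1)c_\perp=c_0$. If $\wp=0$, then $a(z)\gtrsim|z|^{2\alpha}\Id$ on $\T^d$.
\end{lemma}

\begin{proof}
Cut off $q$ smoothly inside the ball $|k|<1$ and apply Poisson summation. This shows that $Q$ is smooth away from $0$. It also shows that, near $0$, the function $a(z)$ differs from $\int_{\R^d}q(k)(1-\cos k\cdot z)\,dk$ by a smooth even function vanishing at $0$.

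By homogeneity, $\int|k|^{-d-2\alpha}(1-\cos k\cdot z)\,dk=c_0|z|^{2\alpha}$. The same integral with the factor $P_k$ is the Hessian of a multiple of $|z|^{2\alpha+2}$. Taking traces, we see that it equals $c_0|z|^{2\alpha}(\Id+2\alpha P_z)/(d+2\alpha)$. This proves the expansion.

Let $\wp=0$. Then $c_\parallel,c_\perp>0$, which gives the lower bound near $0$. If $v\cdot a(z)v=0$ with $v\neq0$, then $k\cdot z\in2\pi\Z$ for all $k$ not parallel to $v$. These $k$ generate $\Z^d$, so $z=0$. Compactness finishes the proof.
\end{proof}

\subsection{Three particles}

\begin{lemma}\label{lem-three}
If $\wp\le\wp_0(d,\alpha)$, then $\E[\mu_s^{\otimes3}]$ has a density with $L^5$ norm at most $e^{Cs}$. Consequently $m_s(R)=\sup_x\mu_s(B(x,R))$ satisfies, for bounded $s$,
\begin{equation}\label{frost}
\E[m_s(R)^2]\lesssim R^{16d/15}.
\end{equation}
\end{lemma}

\begin{proof}
By \S\ref{sec-sol}, it suffices to prove the $L^5$ bound for $\mu^\epsilon$, uniformly in $\epsilon$. The measure $\E[(\mu^\epsilon_s)^{\otimes3}]$ is the law of three particles \eqref{particle}, with independent starting points and independent copies of $W$. Its density $f$ is smooth and positive, and solves
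\[
\partial_sf=\frac12\sum_{m,n}\partial_m\partial_n(\mathbf a_{mn}f),\qquad f|_{s=0}=1.
\]
Here $\partial_m$ are the coordinate derivatives on $\T^{3d}$. The matrix $\mathbf a$ has diagonal blocks $Q(0)$ and off-diagonal blocks $Q_\epsilon(x_i-x_l)$. With $h=f^{5/2}$, integration by parts gives
\begin{equation}\label{L5}
\frac d{ds}\int h^2=-\frac85\int\nabla h\cdot\mathbf a\nabla h+2\sum_{i\ne l}\int U(x_i-x_l)h^2,
\end{equation}
where $U=\wp\sum_{k\ne0}|k|^{\gamma-d}e^{-\epsilon^2|k|^2}e_k$.

Put $\rho(z)=(|z|^2+\epsilon^2)^{1/2}$. We have $|k|^{\gamma-d}=c\int_0^\infty u^{(d-\gamma)/2-1}e^{-u|k|^2}du$, and $\Gamma_u(z)\lesssim(u+|z|^2)^{-d/2}$ for $u\le2$. It follows that $U\lesssim\wp\rho^{-\gamma}$.

Let a superscript $0$ refer to the model with $\wp=0$. The matrix $\mathbf a$ is affine in $\wp$ and non-negative at $\wp=1$, so $\mathbf a\ge(1-\wp)\mathbf a^0$. Write $\mathcal E=\int\nabla h\cdot\mathbf a^0\nabla h$. We claim the Hardy inequality
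\begin{equation}\label{hardy}
\int\rho(x_1-x_2)^{-\gamma}h^2\lesssim\mathcal E+\int h^2 .
\end{equation}
By symmetry and \eqref{L5}, it gives $\frac d{ds}\int h^2\le C\int h^2$ for small $\wp$, as required.

To prove \eqref{hardy}, define $H>0$ by $H(z)^2=\iint h(y+z,y,x_3)^2dy\,dx_3$. Let $a_\epsilon=Q^0(0)-Q^0_\epsilon=a^0*\Gamma_{\epsilon^2}$ and $\mathcal I=\int\nabla H\cdot a_\epsilon\nabla H$. Both $\mathbf a^0$ and $a_\epsilon$ are divergence free. For $F=\log H$ and $\tilde F(x)=F(x_1-x_2)$, we therefore have
\[
\operatorname{div}(\mathbf a^0\nabla\tilde F)=2\operatorname{div}(a_\epsilon\nabla F),\qquad\nabla\tilde F\cdot\mathbf a^0\nabla\tilde F=2\nabla F\cdot a_\epsilon\nabla F,
\]
with the right sides evaluated at $x_1-x_2$. Integration by parts and Cauchy--Schwarz yield
\[
4\mathcal I=2\int\nabla(H^2)\cdot a_\epsilon\nabla F=\int\nabla(h^2)\cdot\mathbf a^0\nabla\tilde F\le2\,\mathcal E^{1/2}(2\mathcal I)^{1/2}.
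\]
So $2\mathcal I\le\mathcal E$. Also $a_\epsilon\gtrsim\rho^{2\alpha}\Id$ by Lemma \ref{lem-cov}. Finally, $\operatorname{div}(z\rho^{-\gamma})\ge(d-\gamma)\rho^{-\gamma}$ near $0$, and $d>\gamma$. Integrating this against $H^2$ with a cutoff and using Cauchy--Schwarz gives
\[
\int\rho^{-\gamma}H^2\lesssim\int\rho^{2\alpha}|\nabla H|^2+\int H^2.
\]
This proves \eqref{hardy}.

For \eqref{frost}, note that $m_s(R)^3\le\mu_s^{\otimes3}\{|x_1-x_2|,|x_1-x_3|\le2R\}$. By H\"older's inequality, $\E[m_s(R)^3]\lesssim R^{8d/5}$. Now apply Jensen's inequality.
\end{proof}

\subsection{The correlation dimension}
Fix $t>0$; constants may depend on $t$. We prove that
\begin{equation}\label{logS}
\sup_{0<r\le1}\E\big|\log\big(r^{-D}S(\mu_t,r)\big)\big|<\infty .
\end{equation}

Let $y=|z|^\gamma$ and $b=c_\parallel\gamma^2$. By Lemma \ref{lem-cov}, we have $\gamma-1+(d-1)c_\perp/c_\parallel=D$. So the homogeneous part of $a:\nabla^2$ acts on functions of $y$ as $b(y\partial_y^2+(D/\gamma)\partial_y)$. The corresponding heat equation, with time variable $u$, has the solution $u^{-D/\gamma}e^{-y/(bu)}$.

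Take a smooth cutoff $0\le\chi\le1$, equal to $1$ for $|z|\le1$ and supported in $|z|\le2$. For $0\le s\le t$, put
\[
u=t-s+r^\gamma,\qquad R=u^{1/\gamma},\qquad g_u(z)=\chi(z)R^{-D}e^{-y/(bu)},\qquad M_s=\mu_s^{(2)}(g_u).
\]
By \eqref{kernel}, $M_s\asymp R^{-D}S(\mu_s,R)$. In particular $M_0\asymp1$ and $M_t\asymp r^{-D}S(\mu_t,r)$. For $z\ne0$, differentiation and Lemma \ref{lem-cov} give
\begin{equation}\label{gbounds}
|(a:\nabla^2-\partial_u)g_u|+u^{1/2}|z|^\alpha|\nabla g_u|\lesssim R^{-D}e^{-y/(2bu)}.
\end{equation}

Formula \eqref{ito2} applies to $g_u$. Indeed, replace $y$ by $(|z|^2+\epsilon^2)^{\gamma/2}$. For fixed $r$, the functions $|z|^{2\alpha}|\nabla^2g_u|$ and $|z|^\alpha|\nabla g_u|$ stay bounded as $\epsilon\to0$, and the derivatives converge for $z\ne0$. By Lemma \ref{lem-three}, the diagonal has no mass for $\E[\mu_s^{\otimes2}]$. So dominated convergence applies. By \eqref{gbounds} and \eqref{kernel}, the drift of $M_s$ is $O(M_s)$.

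To bound the quadratic variation, let
\[
\mathbf C=\sum_j(\sigma_j(x)-\sigma_j(x-z))\otimes(\sigma_j(x')-\sigma_j(x'-z')).
\]
Cauchy--Schwarz gives $|\mathbf C|\lesssim|z|^\alpha|z'|^\alpha$. If $|x-x'|\ge2(|z|+|z'|)$, the bound on $\nabla^2Q$ gives $|\mathbf C|\lesssim|z||z'||x-x'|^{-\gamma}$. In both cases,
\[
|\mathbf C|\lesssim|z|^\alpha|z'|^\alpha\Big(1+\frac{|z|}R\Big)^\gamma\Big(1+\frac{|z'|}R\Big)^\gamma\min\Big(1,\frac R{|x-x'|}\Big)^\gamma .
\]
Define the measure
\[
\Lambda(dx)=R^{-D}\Big(\int(1+|x-x''|/R)^{-d-1}\mu_s(dx'')\Big)\mu_s(dx).
\]
Its total mass is $\asymp M_s\gtrsim R^{d-D}$. For $K\ge1$, a ball of radius $KR$ has $\Lambda$-mass $\lesssim K^dR^{-D}m_s(R)^2$. By \eqref{ito2} and \eqref{gbounds},
\[
\frac{d\la M\ra_s}{M_s^2\,ds}\lesssim\frac1{uM_s^2}\iint\min\Big(1,\frac R{|x-x'|}\Big)^\gamma\Lambda(dx)\Lambda(dx')\lesssim\frac1u\big(K^{-\gamma}+K^dR^{-d}m_s(R)^2\big).
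\]

Choose $K=\max(1,R^{-1/30})$. By \eqref{frost}, the expectation of the right side is $O(u^{c-1})$ for some $c>0$. Thus $\E\int_0^tM_s^{-2}d\la M\ra_s$ is bounded uniformly in $r$. It\^o's formula for $\log M_s$ now gives \eqref{logS}.

Markov's inequality and the Borel--Cantelli lemma show that $\log S(\mu_t,r)/\log r\to D$ almost surely along $r=e^{-n^2}$. By monotonicity in $r$, the same holds as $r\to0$. Hence $\dim_2\mu_t=D$, and Theorem \ref{thm-kr} follows from Theorem \ref{thm-main}. \qed

\section{The correlation dimension for the canonical Brownian motion}\label{sec-mal}

In this section $Q$ is given by \eqref{mal} and $\mu_t=(\varphi_t)_*dx$. Fix $t>0$; constants may depend on $t$. For $0<b\le2$, let
\[
\theta_b(s)=\frac b{(b+1)e^{s/2}-b},\qquad\text{so that}\quad\theta_b'=-\tfrac12\theta_b(\theta_b+1),\quad\theta_b(0)=b.
\]
Write $\theta=\theta_1$. Exponents that evolve by a similar equation govern the mean-square Sobolev norms in \cite{BG}.

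\begin{proposition}\label{prop-mal}
Almost surely, $\dim_2\mu_t=\theta(t)$.
\end{proposition}

\subsection{Lengths of arcs}
For an arc $I$ with distinct endpoints, put $\ell_I(s)=\log(2\pi/|\varphi_s(I)|)\ge0$. Here $|\cdot|$ is ordinary length. The covariance of the increments of $V_1$ over two arcs is the integral of $-Q''(x-y)$ over their product, with respect to length. Moreover,
\[
-Q''(z)=\sum_{k\ge2}\frac{k\cos kz}{k^2-1}=\log\frac1{|z|}+O(1).
\]
It\^o's formula therefore gives a local martingale $n_I$ with
\begin{equation}\label{ell}
d\ell_I=dn_I+\tfrac12(\ell_I+O(1))\,ds,\qquad d\la n_I\ra=(\ell_I+O(1))\,ds .
\end{equation}

For $0<\kappa<\pi$, let $T_\kappa$ be the first time at which $|\varphi_s([\pi,2\pi])|=\kappa$. Then $T_\kappa\to\infty$ almost surely as $\kappa\to0$. Before $T_\kappa$, distances along the arc $\varphi_s([0,\pi])$ are comparable to distances on the circle.

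The average of $\log(1/|x-y|)$ over the product of two real intervals with convex hull $H$ is $\log(1/|H|)+O(1)$. Indeed, either the gap or one of the intervals has length at least $|H|/3$. Hence, for intervals $I,J\subset[0,\pi]$ with hull $H$,
\begin{equation}\label{cov}
d\la n_I,n_J\ra=(\ell_H+O_\kappa(1))\,ds,\qquad s\le T_\kappa .
\end{equation}

Call a positive process $Y$ \emph{tame} if its drift is $O_\kappa(Y)$ before $T_\kappa$. Then $e^{-Cs}Y_s$, stopped at $T_\kappa$, is a supermartingale for some $C=C(\kappa)$.

\begin{lemma}\label{lem-tame}
For every arc $I$, the drift of $e^{\theta_b\ell_I}$ is $O(e^{\theta_b\ell_I})$ at all times. For subintervals of $[0,\pi]$, the processes
\[
e^{\theta_b\ell_H+\theta(\ell_I-\ell_H)}\quad(I\subset H),\qquad e^{\theta(\ell_I+\ell_J-\ell_H)}\quad(H\text{ the hull of }I\text{ and }J)
\]
are tame, with constants independent of the intervals.
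\end{lemma}

\begin{proof}
Let $X$ be one of $\ell_H$, $\ell_I-\ell_H$, $\ell_J-\ell_H$. By \eqref{ell} and \eqref{cov}, $X$ has drift $X/2+O(1)$ and quadratic variation rate $X+O(1)$. The mutual covariation rates of these processes are $O(1)$.

Each exponent in the lemma is a sum of terms $\vartheta X$, with $\vartheta\in\{\theta,\theta_b\}$. In It\^o's formula the coefficient of $X$ is $\vartheta'+\vartheta/2+\vartheta^2/2=0$. The first assertion uses only \eqref{ell}, so it needs no stopping.
\end{proof}

\subsection{The lower bound}
Apply the first assertion of Lemma \ref{lem-tame} to both arcs with endpoints $x,y$. This gives
\[
\E|\varphi_t(x)-\varphi_t(y)|^{-\theta_b(t)}\lesssim|x-y|^{-b}.
\]
For $b<1$, the $\theta_b(t)$-energy of $\mu_t$ thus has finite mean. Letting $b\uparrow1$, we get $\dim_2\mu_t\ge\theta(t)$ almost surely.

\subsection{The upper bound}
Let $\mathcal D_n$ be the partition of $[0,\pi]$ into $2^n$ equal intervals, and put
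\[
Z^{(n)}=4^{-n}\sum_{I\in\mathcal D_n}e^{\theta\ell_I},\qquad Z^{(n)}_0=2 .
\]
For each dyadic $I$, consider the pairs $(x,y)$ lying in different halves of $I$. These sets are disjoint as $I$ varies, and $|\varphi_t(x)-\varphi_t(y)|\le|\varphi_t(I)|$ on them. So the $\theta(t)$-energy of $\mu_t$ is $\gtrsim\sum_nZ^{(n)}_t$. It suffices to prove that
\begin{equation}\label{tight}
\lim_{z\to0}\ \sup_n\PP(Z^{(n)}_t<z)=0.
\end{equation}
Indeed, \eqref{tight} implies $\limsup_nZ_t^{(n)}>0$ almost surely, and then the energy is infinite.

We control $\log Z^{(n)}$ by an overlap, as is done for directed polymers \cite{CH,CSY}. We bound the overlap by discarding intervals with an atypical ancestor, as in the truncated second moment method \cite{Be}.

Fix $n$, and write $Z=Z^{(n)}$ and $w_I=4^{-n}e^{\theta\ell_I}$. Consider pairs $I,J\in\mathcal D_n$ with $I=J$ or with $I$ to the left of $J$. Such a pair has \emph{level} $k\in\{0,\dots,n\}$ if its hull $H$ has length in $(\pi2^{-k-1},\pi2^{-k}]$.

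For $k<n$, let $I^k$ be the interval of length $\pi2^{-k-1}$ with the same left endpoint as $I$. Let $I^n=I$. Then $I\subset I^k\subset H$ for every pair of level $k$.

Choose $b\in(1,2]$ and $c>0$ such that
\begin{equation}\label{nofreeze}
1+b(1-e^{-t/2})<2-c .
\end{equation}
This is possible for every $t$. Define
\[
Y_k'=2^{-k(b-1)}\sum_{I:\,I^k\subset[0,\pi]}w_Ie^{(\theta_b-\theta)\ell_{I^k}},\qquad Y''_k=4^k\sum_{\text{level }k}w_Iw_Je^{-\theta\ell_H},
\]
and
\[
Y=Z+\sum_{k=0}^n(k+1)^{-2}\big(Z^{(k+2)}+Y'_k+Y_k''\big).
\]
There are $O(4^n2^{-k})$ pairs of level $k$, so $Y_0\lesssim1$. By Lemma \ref{lem-tame}, $Y$ is tame uniformly in $n$. For large $y$, let $T$ be the minimum of $t$, $T_\kappa$ and the first time at which $Y=y$. The maximal inequality gives
\begin{equation}\label{stop}
\PP(T<t)\le\PP(T_\kappa<t)+C_\kappa/y .
\end{equation}

We now work before time $T$, with constants depending on $y$ and $\kappa$ but not on $n$. Split the pairs of level $k$ into two classes.

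The pairs with $e^{\theta\ell_H}\le2^{(2-c)k}$ contribute at most $2^{-ck}Y''_k$ to $\sum w_Iw_J$. For the other pairs, $e^{\theta\ell_{I^k}}\ge e^{\theta\ell_H}>2^{(2-c)k}$. They contribute at most
\[
Z\,Y'_k\,2^{k[(b-1)-(2-c)(\theta_b/\theta-1)]}.
\]
Since
\[
\frac{\theta_b(s)}{\theta(s)}-1=\frac{b-1}{1+b(1-e^{-s/2})},
\]
the bracket is negative uniformly for $s\le t$, by \eqref{nofreeze}. Therefore the numbers $\pi_k=Z^{-2}\sum_{\text{level }k}w_Iw_J$ satisfy, for some $c'>0$,
\begin{equation}\label{pik}
\pi_k\lesssim2^{-c'k}Z^{-2},\qquad\sum_k\pi_k\le1 .
\end{equation}

A hull $H$ of level $k$ contains an element of $\mathcal D_{k+2}$. So $e^{\theta\ell_H}\le4^{k+2}Z^{(k+2)}$, and hence $\ell_H\lesssim k+1$. Put $G=1+\log(y/Z)\ge1$. By \eqref{cov},
\[
\frac{d\la Z\ra}{Z^2\,ds}\lesssim\sum_k(k+1)\pi_k\lesssim G .
\]
The last inequality follows from \eqref{pik} by splitting the sum at a large multiple of $G$.

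As $Z$ is tame, It\^o's formula shows that the drift of $G$ is at most $CG$. Hence $\E[G_T]\le e^{Ct}G_0$, uniformly in $n$. For $z<1$, this gives
\[
\PP(Z_t<z)\le\PP(T<t)+\frac{C_{y,\kappa}}{\log(y/z)} .
\]
Use \eqref{stop}, and let $z\to0$, then $y\to\infty$, then $\kappa\to0$. This proves \eqref{tight} and Proposition \ref{prop-mal}. \qed

\section{H\"older continuity}\label{sec-holder}

Let $\alpha=1$ and $d\ge1$. Then $|a(z)|\lesssim|z|^2\log(1/|z|)$ near $0$. Under this Osgood condition, the equation $dX=\sum_j\sigma_j(X)\,dB^j$ has unique strong solutions. Denote by $\varphi_{s,t}(x)$ the solution started from $x$ at time $s$, and put $\varphi_t=\varphi_{0,t}$. Estimates of the following kind are known for critical flows \cite{Mal,AR,Fa,FZ}. We include the argument for our class of fields.

\begin{lemma}\label{lem-holder}
For $0<\varepsilon<1/3$ there is $h>0$ with the following property. For every $s\ge0$, almost surely, there is a random constant $C$ such that
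\[
C^{-1}|x-y|^{1+\varepsilon}\le|\varphi_{s,t}(x)-\varphi_{s,t}(y)|\le C|x-y|^{1-\varepsilon}
\]
for all $x,y\in\T^d$ and $t\in[s,s+h]$.
\end{lemma}

\begin{proof}
Let $\ell(z)=-\frac12\log\big(\frac1{4d}\sum_i\sin^2(z_i/2)\big)$. Then $\ell\ge\log2$ and $\ell(z)=\log(1/|z|)+O(1)$. The process $\ell_t=\ell(\varphi_{s,t}(x)-\varphi_{s,t}(y))$ has drift and quadratic variation rate $O(\ell_t)$. Stop it when $|\ell_t-\ell_s|=\varepsilon\ell_s$. For small $h$, \eqref{expineq} gives
\[
\PP\Big(\sup_{s\le t\le s+h}|\ell_t-\ell_s|\ge\varepsilon\ell_s\Big)\le4e^{-c\varepsilon^2\ell_s/h}\lesssim|x-y|^{4d+1}.
\]
By the Borel--Cantelli lemma, both inequalities hold for large $n$ for all pairs at distance $\asymp2^{-n}$ in the grid of mesh $2\pi4^{-n}$.

Chaining gives the upper bound for all dyadic points, and hence for a jointly continuous version of the flow. Given any $x,y$ at distance $\asymp2^{-n}$, move them to the nearest points of this grid. Their images move by at most $C4^{-n(1-\varepsilon)}=o(2^{-n(1+\varepsilon)})$. This proves the lower bound at small distances.

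Thus $\varphi_{s,t}$ is locally injective and homotopic to the identity, so it is a homeomorphism. The lower bound at the remaining distances follows by compactness.
\end{proof}

By It\^o's formula and uniqueness in \eqref{spde}, $\mu_t=(\varphi_t)_*\mu_0$. Lemma \ref{lem-holder} implies that, for $t\in[s,s+h]$, every probability measure $\nu$ and every set $F$,
\begin{equation}\label{dims}
\frac{\dim_2\nu}{1+\varepsilon}\le\dim_2(\varphi_{s,t})_*\nu\le\frac{\dim_2\nu}{1-\varepsilon},\qquad\dim_H\varphi_{s,t}(F)\le\frac{\dim_HF}{1-\varepsilon}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-mal}]
Almost surely, Proposition \ref{prop-mal} holds at all positive rational times, and \eqref{dims} holds for all rational $s$ and $\varepsilon$. Given $t>0$, apply \eqref{dims} to $\nu=\mu_s$. Let $s\uparrow t$ along the rationals, and then let $\varepsilon\to0$. This gives $\dim_2\mu_t=\theta(t)=1/(2e^{t/2}-1)$. Now apply Theorem \ref{thm-main}.
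\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-salem}]
Fix rational $s$ and $\varepsilon$. By Frostman's lemma and measurable selection, there is a probability measure $\nu$ on $\varphi_s(E)$, measurable for the completion of $\mathscr F_s$, with $\dim_2\nu\ge\dim_H\varphi_s(E)-\varepsilon$. It is independent of the noise after time $s$. By Theorem \ref{thm-main} and \eqref{dims}, almost surely, for all $t\in(s,s+h]$,
\[
\dim_F(\varphi_{s,t})_*\nu=\dim_2(\varphi_{s,t})_*\nu\ge\frac{(1-\varepsilon)\dim_H\varphi_t(E)-\varepsilon}{1+\varepsilon}.
\]
The measure on the left is carried by $\varphi_t(E)$. For each $\varepsilon$, the intervals $(s,s+h]$ cover $(0,\infty)$. Let $\varepsilon\to0$. The opposite inequality holds for every measure on $\varphi_t(E)$, by the energy criterion for Hausdorff dimension.
\end{proof}

\end{document}
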